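\documentclass[12pt,reqno]{amsart}
\usepackage{mathtools,amssymb,amsthm,esint,enumerate}
\usepackage[mathscr]{eucal}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Afrak}{\mathfrak{A}}
\newcommand{\Abb}{\mathbb{A}}
\newcommand{\Ascr}{\mathscr{A}}
\newcommand{\Dscr}{\mathscr{D}}
\newcommand{\Lscr}{\mathscr{L}}
\newcommand{\Ebf}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dpr}[1]{\langle #1\rangle}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}

\title[A direct proof of localization]{A direct proof of localization
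for nonlocal operators associated with linear PDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Arroyo-Rabasa's localization theorems for the
nonlocal versions of a first-order linear operator. The new step concerns
measures: convolution with an approximate identity asymptotically commutes,
locally in $L^1$, with every continuous integrand that has a strong recession
function. One elementary estimate thus gives area convergence together with
the convergence of nonconvex energies. It needs no convexity, and neither
Reshetnyak's lower semicontinuity theorem nor his continuity theorem.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix finite-dimensional inner product spaces $V,W$ and linear maps
$A_1,\dots,A_n:V\to W$. They determine an operator on $\R^n$ and its symbol,
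\[
  \Acal=\sum_{i=1}^n A_i\partial_i,\qquad \Abb(h)=\sum_{i=1}^n A_ih_i .
\]
Each integrable radial weight $\rho\ge0$ gives a nonlocal counterpart of
$\Acal$, namely
\begin{equation}\label{eq:radial}
  \Afrak_\rho u(x)=n\int
  \frac{\Abb(h)[u(x+h)-u(x)]}{|h|^2}\,\rho(h)\,dh .
\end{equation}
\emph{Localization} is the assertion that $\Afrak_{\rho_\eps}u\to\Acal u$ for
every family of such weights with
\begin{equation}\label{eq:eps}
  \int\rho_\eps=1,\qquad
  \lim_{\eps\to0^+}\int_{|h|>\delta}\rho_\eps=0\quad\text{for all }\delta>0 .
\end{equation}
The main result of Arroyo-Rabasa~\cite{AR} is that this convergence is strong
when $\Acal u\in L^p$ with $p<\infty$, and holds in the area sense when
$\Acal u$ is a finite measure. Conversely, uniform bounds on
$\Afrak_{\rho_\eps}u$ pass to $\Acal u$. Here $u$ may be a distribution, and
$\Acal$ need not be elliptic. Our purpose is to simplify the proof.

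\subsection*{Previous work}
For the gradient, localization is due to Mengesha and Spector~\cite{MS}, who
were motivated by the formula of Bourgain, Brezis and Mironescu~\cite{BBM}.
The shortest treatments rest on an identity of the form
\begin{equation}\label{eq:conv}
  \Afrak_\rho u=Q_\rho\star\Acal u,\qquad Q_\rho\ge0,\qquad
  \int Q_\rho=\int\rho .
\end{equation}
Brezis and Mironescu~\cite{BM} use it to reduce localization of the gradient
to properties of approximate identities. It also underlies the work of
Bellido, Mora-Corral and Sch\"onberger~\cite[Section~2]{BMS}, where earlier
instances are cited. For general $\Acal$ it is in~\cite{AR}, although the
proofs there first treat spherical operators and then superpose them by
Bochner integration in spaces of distributions.

Identity~\eqref{eq:conv} makes the $L^p$ statements routine. It does not settle
the nonlinear statement for a measure $\Acal u$, which identifies the limit of
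$\int f(\Afrak_{\rho_\eps}u)$ for a possibly nonconvex $f$. The established
argument, used in~\cite{AR}, has three steps. Jensen's inequality bounds the
area from above. Lower semicontinuity of convex functionals of
measures~\cite{GS,Res} bounds it from below. Finally, Reshetnyak's continuity
theorem~\cite{Res}, in the form of Kristensen and Rindler~\cite{KR}, passes
from the area to general $f$. The last step carries most of the difficulty. It
is proved in~\cite[Theorem~2.39]{AFP} by lifting the measures to a product
space, extracting a limit and disintegrating it; see Spector~\cite{Sp} for a
simpler proof. The shortest previous route known to us
combines~\eqref{eq:conv} with these three steps.

\subsection*{Summary of the main results}
We reprove Theorems~A--E of~\cite{AR}, keeping their lettering. The
localization theorems are C and~D.
\begin{enumerate}[(i)]\setlength{\itemsep}{5pt}
\item \textbf{Area localization.} We replace all three steps by one estimate
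(Proposition~\ref{prop:commute}). For a finite measure $\mu$ and an
approximate identity $(k_\eps)$, it gives
\[
  f(k_\eps\star\mu)-k_\eps\star f(\mu)\longrightarrow0
  \quad\text{in }L^1_\loc .
\]
This is stronger than the weak convergence of $f(k_\eps\star\mu)$ to $f(\mu)$.
The proof uses uniform continuity, Fubini's theorem and the density of
continuous functions in $L^1$.

\item \textbf{Bounds and $L^p$-localization.} Here we follow the approach
of~\cite{BM} and claim no new idea. A single scalar formula for the
convolution covers all admissible distributions, and it lets us treat
spherical and radial operators together.

\item \textbf{Fine properties.} The density estimate of~\cite{AR} follows by
testing $\Acal u$ with a cone function. No traces on spheres are needed.
\end{enumerate}

\subsection*{Further comments}
Reshetnyak's theorem applies to arbitrary sequences, so its proof must find a
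relation between a sequence and its limit. For convolutions that relation is
given in advance: the value at $x$ is an integral over nearby points $y$. A
$1$-homogeneous function commutes with the integral of a constant vector, and
the density of a measure is, on average, almost constant at small scales.
Our estimate makes these two facts precise.

Its ingredients are familiar. Making $f$ homogeneous by adding a variable is
standard~\cite{GS,KR,RS}. Comparing a polar density with a continuous field
occurs in proofs of Reshetnyak's theorem, for instance
in~\cite[Chapter~20]{Maggi}. Inequality~\eqref{eq:modulus} below is of the kind
used by Brezis and Lieb~\cite{BL}. Our contribution is to apply them directly
under the convolution integral.

\section{Main definitions and results}

We write $\Dscr=C_c^\infty$, $\Dscr'$ for distributions and $\Mcal_b$ for
finite measures, all on $\R^n$. Radon measures are only assumed locally
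finite. For $1\le p\le\infty$ with conjugate exponent $q$, the \emph{extended
norm} of a distribution is
\[
  \|S\|_p\coloneqq
  \sup\{\dpr{S,\psi}:\psi\in\Dscr,\ \|\psi\|_{L^q}\le1\}.
\]
By the Riesz representation theorems, it is finite exactly when $S\in L^p$ (if
$p>1$) or $S\in\Mcal_b$ (if $p=1$), and it then equals the usual norm.

\begin{definition}[Nonlocal operators]
For $u\in\Dscr(\R^n;V)$, the \emph{radial operator} $\Afrak_\rho u$ is the
absolutely convergent integral~\eqref{eq:radial}. The \emph{spherical operator}
of radius $s>0$ is
\[
  \Ascr_su(x)\coloneqq n\fint_{\partial B_s}
  \frac{\Abb(h)[u(x+h)-u(x)]}{s^2}\,d\mathcal H^{n-1}(h).
\]
The same formulas, applied to $\Acal^*=-\sum_iA_i^t\partial_i$, define
$\Afrak_\rho^*$ and $\Ascr_s^*$.
\end{definition}

\begin{definition}[Admissible distributions]
Following~\cite{AR}, we call $T\in\Dscr'(\R^n;V)$ \emph{strongly admissible} in
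each of these cases:
\begin{enumerate}[(a)]
\item $T$ has compact support;
\item $\|T\|_p<\infty$ for some $1\le p\le\infty$;
\item $\|\Acal T\|_p<\infty$ for some $1\le p\le\infty$.
\end{enumerate}
We call $T$ \emph{admissible} if it is strongly admissible or $\rho$ has
compact support.
\end{definition}

The operators extend by duality, $\Ascr_s$ to all distributions and
$\Afrak_\rho$ to admissible ones:
\begin{equation}\label{eq:dual}
  \dpr{\Ascr_sT,\psi}\coloneqq\dpr{T,\Ascr_s^*\psi},\qquad
  \dpr{\Afrak_\rho T,\psi}\coloneqq\dpr{T,\Afrak_\rho^*\psi}.
\end{equation}
We will see that $\Afrak_\rho^*\psi=\Acal^*(Q_\rho\star\psi)$ with
$Q_\rho\in L^1$. This function is smooth, bounded and integrable, and it has
compact support if $\rho$ does. The last pairing therefore has its usual
meaning, except in case~(c), where it is read as
$\dpr{\Acal T,Q_\rho\star\psi}$. These readings agree when both apply
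(Lemma~\ref{lem:kernel}). In case~(c) they also agree with the principal value
integral (Remark~\ref{rem:pv}).

\begin{definition}[Functions of measures]
Let $\Ebf(W)$ be the class of continuous $f:W\to\R$ whose \emph{strong
recession function}
\[
  f^\infty(w)\coloneqq\lim_{t\to\infty,\ w'\to w}\frac{f(tw')}{t}
\]
exists and is finite for every $w\in W$. For a Radon measure with Lebesgue
decomposition $\mu=\mu^a\Lscr^n+\mu^s$, put
\[
  f(\mu)\coloneqq f(\mu^a)\,\Lscr^n
  +f^\infty\Big(\frac{d\mu^s}{d|\mu^s|}\Big)\,|\mu^s| .
\]
We use the same notation for any convex $g:W\to[0,\infty)$, with
$g^\infty(w)\coloneqq\lim_{t\to\infty}g(tw)/t\in[0,\infty]$.

Finite measures $\mu_\eps$ converge to $\mu$ \emph{in the area sense} if they
converge weakly-$*$ and $f(\mu_\eps)(\R^n)\to f(\mu)(\R^n)$ for both $f(w)=|w|$
and $f(w)=\sqrt{1+|w|^2}-1$. The constant is subtracted because $\R^n$ has
infinite volume.
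\end{definition}

\subsection{Nonlocal spherical operators}

\begin{thmx}[Spherical bounds and localization]\label{thm:A}
Let $T\in\Dscr'(\R^n;V)$ and $1\le p\le\infty$. Limits are taken as $s\to0^+$.
\begin{enumerate}[(1)]
\item If $T\in\Dscr$, then $\Ascr_sT\to\Acal T$ in $\Dscr$, and
$\int g(\Ascr_sT)\le\int g(\Acal T)$ for every convex $g:W\to[0,\infty)$.
\item In general, $\Ascr_sT\to\Acal T$ in $\Dscr'$ and
$\|\Ascr_sT\|_p\le\|\Acal T\|_p$.
\item If $\Acal T\in L^p$, then $\Ascr_sT\in C\cap L^p$. If also $p<\infty$,
then $\Ascr_sT\to\Acal T$ in $L^p$.
\item If $\Acal T\in\Mcal_b$, then $\Ascr_sT\in L^1\cap L^\infty$, and all the
convergences in Theorem~\ref{thm:D} hold with $\Ascr_s$ in place of
$\Afrak_{\rho_\eps}$.
\end{enumerate}
\end{thmx}

\subsection{Nonlocal radial operators}

\begin{thmx}[Radial bounds]\label{thm:B}
Let $T$ be admissible.
\begin{enumerate}[(1)]
\item $\|\Afrak_\rho T\|_p\le\|\rho\|_{L^1}\|\Acal T\|_p$ for
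$1\le p\le\infty$.
\item If $\Acal T$ is a Radon measure, then $\Afrak_\rho T\in L^1_\loc$, and
every convex $g:W\to[0,\infty)$ satisfies
\[
  \int g(\Afrak_\rho T)\,dx\le g\big(\|\rho\|_{L^1}\Acal T\big)(\R^n).
\]
\item If $\Acal T\in\Mcal_b$, then
$\|\Afrak_\rho T\|_{L^1}\le\|\rho\|_{L^1}|\Acal T|(\R^n)$.
\end{enumerate}
\end{thmx}

\subsection{Localization}
In the next two theorems the radial weights $\rho_\eps\ge0$
satisfy~\eqref{eq:eps}, and limits are taken as $\eps\to0^+$. We assume that
$T\in\Dscr'(\R^n;V)$ is strongly admissible, or that the $\rho_\eps$ are
supported in a common compact set.

\begin{thmx}[$L^p$-localization]\label{thm:C}
We have $\Afrak_{\rho_\eps}T\to\Acal T$ in $\Dscr'$, and
\[
  \lim\|\Afrak_{\rho_\eps}T\|_p=\|\Acal T\|_p\in[0,\infty]
  \qquad\text{for }1\le p\le\infty .
\]
In particular, for $1<p\le\infty$, one has $\Acal T\in L^p$ if and only if
$\liminf\|\Afrak_{\rho_\eps}T\|_p<\infty$. If $\Acal T\in L^p$ with
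$1\le p<\infty$, then $\Afrak_{\rho_\eps}T\to\Acal T$ strongly in $L^p$.
\end{thmx}

\begin{thmx}[Area localization]\label{thm:D}
The distribution $\mu=\Acal T$ is a finite measure if and only if
$\liminf\|\Afrak_{\rho_\eps}T\|_1<\infty$. In that case
$\Afrak_{\rho_\eps}T\,\Lscr^n\to\mu$ in the area sense, and
\begin{equation}\label{eq:local}
  \lim\int\phi\,f(\Afrak_{\rho_\eps}T)\,dx=\int\phi\,df(\mu)
\end{equation}
for all $f\in\Ebf(W)$ and $\phi\in C_c(\R^n)$. If $|f(w)|\le C|w|$, then $\phi$
may be any bounded continuous function. In particular,
\begin{equation}\label{eq:global}
  \lim\int f(\Afrak_{\rho_\eps}T)\,dx=\int f(\mu^a)\,dx
  +\int f^\infty\Big(\frac{d\mu^s}{d|\mu^s|}\Big)\,d|\mu^s| .
\end{equation}
\end{thmx}

\begin{remark}[The hypotheses on $f$]
In~\cite{AR}, formula~\eqref{eq:global} is stated for continuous integrands
with a recession function. That function is written there as a limit along
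rays, and no condition at $w=0$ is mentioned. We have made two requirements
explicit. The recession function is the strong one, as in the continuity
theorem on which~\cite{AR} relies; for Lipschitz $f$ the two notions coincide.
The bound $|f(w)|\le C|w|$ is exactly what makes $f(\mu)$ a finite measure for
every $\mu\in\Mcal_b$. Appendix~\ref{app} shows that~\eqref{eq:global} becomes
false if either requirement is dropped.
\end{remark}

\section{Averaging kernels}

The operator $\Acal$ plays no role in this section. Let $k\ge0$ be an
integrable Borel function, and let $(k_\eps)$ be a family of such functions
satisfying~\eqref{eq:eps}. Splitting the integral at $|h|=\delta$ shows that
\begin{equation}\label{eq:dirac}
  \int k_\eps(h)\,m(h)\,dh\longrightarrow m(0)
  \quad\text{for every bounded continuous }m .
\end{equation}
All our limits in $\eps$ come from~\eqref{eq:dirac}.

\subsection*{Nonlinear functions of averages}
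For a measure $\nu$ we write $k\star\nu(x)=\int k(x-y)\,d\nu(y)$. By Fubini's
theorem, this is an $L^1$ function when $\nu$ is finite.

\begin{proposition}[Asymptotic commutation]\label{prop:commute}
If $\mu\in\Mcal_b(\R^n;W)$ and $f\in\Ebf(W)$, then
\[
  R_\eps\coloneqq f(k_\eps\star\mu)-k_\eps\star f(\mu)\longrightarrow0
  \quad\text{in }L^1_\loc(\R^n).
\]
If $|f(w)|\le C|w|$, the convergence holds in $L^1(\R^n)$.
\end{proposition}

\begin{proof}
\emph{Homogeneous form.} Define $F$ on $\R\times W$ by $F(t,w)=|t|f(w/|t|)$ for
$t\ne0$ and $F(0,w)=f^\infty(w)$. By the definition of $f^\infty$, the function
$F$ is continuous and positively $1$-homogeneous. In particular
$|F(z)|\le M|z|$ for some $M$. For every $\delta>0$ there is $C_\delta$ such
that
\begin{equation}\label{eq:modulus}
  |F(z)-F(z')|\le\delta|z|+C_\delta|z-z'|\qquad\text{for all }z,z' .
\end{equation}
Indeed, homogeneity and uniform continuity on the ball of radius $2$ give
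$\eta\in(0,1)$ such that the left side is at most $\delta|z|$ when
$|z-z'|\le\eta|z|$. Otherwise it is at most $M(1+2/\eta)|z-z'|$.

Let $\lambda=\Lscr^n+|\mu^s|$, and let $N$ be a Lebesgue-null Borel set
carrying $\mu^s$. Put $\theta=(1,\mu^a)$ off $N$ and
$\theta=(0,d\mu^s/d|\mu^s|)$ on $N$. Then
\[
  \theta\lambda=(\Lscr^n,\mu),\qquad F(\theta)\lambda=f(\mu),\qquad
  \lambda\le|\theta|\lambda\le\Lscr^n+|\mu| .
\]
For almost every $x$ we have $k_\eps\star|\mu|(x)<\infty$. For such $x$, the
measure $d\pi(y)=k_\eps(x-y)\,d\lambda(y)$ is finite and
$\int\theta\,d\pi=(1,k_\eps\star\mu(x))$, so
\[
  R_\eps(x)=F\Big(\int\theta\,d\pi\Big)-\int F(\theta)\,d\pi .
\]

\emph{The estimate.} By homogeneity, the two terms on the right become equal
when $\theta$ is replaced by a constant vector $z'$.
Applying~\eqref{eq:modulus} to each term, we obtain
\begin{equation}\label{eq:freeze}
  |R_\eps(x)|\le2\int\big(\delta|\theta|+C_\delta|\theta-z'|\big)\,d\pi
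  \qquad\text{for every }z'\in\R\times W .
\end{equation}
Choose $z'=\zeta(x)$ with $\zeta\in C_c(\R^n;\R\times W)$, and let
$\phi\in C_c(\R^n;[0,1])$. Integrating in $x=y+h$ gives
$\int\phi|R_\eps|\le2\int k_\eps m$, where
\[
  m(h)=\int\phi(y+h)
  \big(\delta|\theta(y)|+C_\delta|\theta(y)-\zeta(y+h)|\big)\,d\lambda(y).
\]
The integrand is at most a constant times $\phi(y+h)|\theta(y)|$, whose
$\lambda$-integral is at most $\|\phi\|_{L^1}+|\mu|(\R^n)$. Thus $m$ is bounded,
and it is continuous by dominated convergence. By~\eqref{eq:dirac},
\[
  \limsup_{\eps\to0^+}\int\phi\,|R_\eps|\,dx\le
  2\delta\int\phi\,|\theta|\,d\lambda
  +2C_\delta\int\phi\,|\theta-\zeta|\,d\lambda .
\]
Since $C_c$ is dense in $L^1(\phi\lambda)$, we may let $\zeta\to\theta$ in that
space, and then let $\delta\to0$. This proves the first assertion.

\emph{Tails.} If $|f(w)|\le C|w|$, then $|R_\eps|\le2C\,k_\eps\star|\mu|$. By
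Fubini's theorem and~\eqref{eq:dirac},
\[
  \limsup_{\eps\to0^+}\int(1-\phi)\,|R_\eps|\,dx\le2C\int(1-\phi)\,d|\mu| .
\]
The right side tends to zero as $\phi\uparrow1$.
\end{proof}

\subsection*{Averages of distributions}
Call a distribution $S$ \emph{bounded} if
$|\dpr{S,\psi}|\le C\|\psi\|_{W^{\ell,q}}$ for some $C$, $\ell$,
$q\in[1,\infty]$ and all $\psi\in\Dscr$. If $S$ is bounded or $k$ has compact
support, then
\begin{equation}\label{eq:average}
  \dpr{k\star S,\psi}\coloneqq\int k(h)\,\dpr{S,\psi(\cdot+h)}\,dh
\end{equation}
defines a distribution. In the first case this follows from the translation
invariance of Sobolev norms, and in the second it is the usual convolution.
For $S$ in $L^p$ or $\Mcal_b$, Fubini's theorem identifies $k\star S$ with the
ordinary convolution integral. We record the standard properties in this
setting.

\begin{lemma}\label{lem:linear}
Let $S\in\Dscr'(\R^n;W)$ and $1\le p\le\infty$. Assume that $S$ is bounded, or
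that the kernels are supported in a common compact set.
\begin{enumerate}[(1)]
\item $\|k\star S\|_p\le\|k\|_{L^1}\|S\|_p$.
\item $k_\eps\star S\to S$ in $\Dscr'$, and $\|k_\eps\star S\|_p\to\|S\|_p$.
\item $k_\eps\star S\to S$ in $L^p$ if $S\in L^p$ and $p<\infty$, or if
$S\in\Dscr$.
\item If $S$ is a Radon measure, $\int k=1$ and $k\star S\in L^1_\loc$, then
$\int g(k\star S)\,dx\le g(S)(\R^n)$ for every convex $g:W\to[0,\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part~(1) is immediate from~\eqref{eq:average}.

For~(2), apply~\eqref{eq:dirac} to $m(h)=\dpr{S,\psi(\cdot+h)}$, cut off outside
the common support if $S$ is not bounded. This gives convergence in $\Dscr'$.
Taking the supremum over $\psi$ yields
$\|S\|_p\le\liminf\|k_\eps\star S\|_p$, and~(1) gives the opposite bound.

For~(3), Minkowski's inequality gives
$\|k_\eps\star S-S\|_{L^p}\le\int k_\eps m$ with
$m(h)=\|S(\cdot-h)-S\|_{L^p}$. This $m$ is bounded and continuous, and
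$m(0)=0$.

For~(4), we may assume that $g(S)$ is finite. Write
$g(w)=\sup_{j\in\mathbb N}(\alpha_j+\beta_j\cdot w)$. Then
$\beta_j\cdot w\le g^\infty(w)$, so $\alpha_j\Lscr^n+\beta_j\cdot S\le g(S)$.
Formula~\eqref{eq:average} preserves inequalities between scalar distributions.
Hence $\alpha_j+\beta_j\cdot(k\star S)\le k\star g(S)$ almost everywhere. Take
the supremum over $j$ and integrate.
\end{proof}

Part~(4) serves only for the convex bounds in Theorems~\ref{thm:A}
and~\ref{thm:B}. It is not used for localization.

\section{Spherical and radial kernels}

Set
\[
  \chi_s\coloneqq\frac{1_{B_s}}{|B_s|},\qquad
  Q_\rho(h)\coloneqq\int\rho(\xi)\,\chi_{|\xi|}(h)\,d\xi .
\]
Both kernels are even and nonnegative. Since $\chi_s$ is a probability density
on $B_s$,
\[
  \int Q_\rho=\int\rho,\qquad
  \int_{|h|>\delta}Q_\rho\le\int_{|h|>\delta}\rho .
\]
Thus $(Q_{\rho_\eps})$ satisfies~\eqref{eq:eps}, and $Q_\rho$ vanishes outside
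any centered ball that supports $\rho$.

If $T$ is strongly admissible, then $\Acal T$ is a bounded distribution. In
case~(a) this holds because $T$ has finite order. In cases~(b) and~(c) it holds
with $\ell=1$ and $\ell=0$, respectively. The convolutions in the next lemma
are therefore defined by~\eqref{eq:average}. The computation for test functions
is that of~\cite{AR}.

\begin{lemma}\label{lem:kernel}
We have $\Ascr_sT=\chi_s\star\Acal T$ for every $T\in\Dscr'(\R^n;V)$, and
$\Afrak_\rho T=Q_\rho\star\Acal T$ for every admissible $T$.
\end{lemma}

\begin{proof}
For $u\in\Dscr$, the divergence theorem on $B_s$, applied to
$h\mapsto u(x+h)-u(x)$, gives $\Ascr_su(x)=\fint_{B_s}\Acal u(x+h)\,dh$.
Averaging the integrand of~\eqref{eq:radial} over spheres, we get
\[
  \Afrak_\rho u(x)=\int\rho(\xi)\,\Ascr_{|\xi|}u(x)\,d\xi
  =\int Q_\rho(h)\,\Acal u(x+h)\,dh .
\]
Now use this identity for $\Acal^*$ in~\eqref{eq:dual}:
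\[
  \dpr{\Afrak_\rho T,\psi}
  =\Big\langle T,\int Q_\rho(h)\,\Acal^*\psi(\cdot+h)\,dh\Big\rangle
  =\int Q_\rho(h)\,\dpr{\Acal T,\psi(\cdot+h)}\,dh .
\]
In case~(b) the last step is Fubini's theorem. In case~(c) it is Fubini's
theorem for $\dpr{\Acal T,Q_\rho\star\psi}$. If $T$ or $\rho$ has compact
support, the pairing involves only a fixed compact set, on which $T$ has
finite order. It then commutes with the integral, which converges absolutely
in every $C^\ell$ norm. This last argument also applies to $\Ascr_s$.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:C}}
Apply Lemma~\ref{lem:linear}(2)--(3) with $S=\Acal T$ and
$k_\eps=Q_{\rho_\eps}$. \qed

\subsection*{Proof of Theorem~\ref{thm:D}}
The criterion is the convergence of norms in Theorem~\ref{thm:C} for $p=1$.
Let $\mu=\Acal T\in\Mcal_b$ and $k_\eps=Q_{\rho_\eps}$, so that
$\Afrak_{\rho_\eps}T=k_\eps\star\mu\in L^1$. By Fubini's theorem,
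\[
  \int\phi\,f(k_\eps\star\mu)\,dx=\int\phi\,R_\eps\,dx
  +\int k_\eps(h)\Big(\int\phi(y+h)\,df(\mu)(y)\Big)dh .
\]
The first term on the right tends to zero by Proposition~\ref{prop:commute}.
The inner integral is bounded and continuous in $h$. For $\phi\in C_c$ this
follows from $|f(\mu)|\le M(\Lscr^n+|\mu|)$. For bounded continuous $\phi$ and
$|f(w)|\le C|w|$, it follows from $|f(\mu)|\le C|\mu|$. In both
cases~\eqref{eq:dirac} gives~\eqref{eq:local}.

Taking $\phi=1$ gives~\eqref{eq:global}. Area convergence is the special case
in which $f(w)$ is linear, $|w|$, or $\sqrt{1+|w|^2}-1$. \qed

\subsection*{Proof of Theorem~\ref{thm:A}}
Lemma~\ref{lem:linear} and the preceding proof apply to the kernels $\chi_s$,
with $s\le1$ when limits are taken. For convergence in $\Dscr$, apply
Lemma~\ref{lem:linear}(3) with $p=\infty$ to each derivative, and note that the
supports stay bounded. Finally, $\Ascr_sT(x)=\Acal T(B_s(x))/|B_s|$ is
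continuous in $x$ if $\Acal T\in L^p$, and bounded if $\Acal T\in\Mcal_b$. \qed

\subsection*{Proof of Theorem~\ref{thm:B}}
We may assume $\|\rho\|_{L^1}>0$. Part~(1) is Lemma~\ref{lem:linear}(1), and~(3)
is the case $g(w)=|w|$ of~(2). Part~(2) follows from Lemma~\ref{lem:linear}(4),
with $k=Q_\rho/\|\rho\|_{L^1}$ and $S=\|\rho\|_{L^1}\Acal T$, once we know that
$\Afrak_\rho T\in L^1_\loc$.

This is clear from Lemma~\ref{lem:kernel} if $\rho$ has compact support. It is
also clear in cases~(a) and~(c), where $\Acal T$ lies in $\Mcal_b$ or $L^p$. In
case~(b), splitting off $\rho1_{B_1}$ lets us assume that $\rho$ vanishes near
the origin. Then $K(h)=n\Abb(h)\rho(h)/|h|^2$ is integrable and odd.
By~\eqref{eq:dual} and Fubini's theorem, $\Afrak_\rho T=-K\star T\in L^p$. \qed

\begin{remark}[Principal values]\label{rem:pv}
Let $u\in L^1_\loc$ satisfy $\|\Acal u\|_p<\infty$, and let $\rho'$ be the
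restriction of $\rho$ to $\{\delta<|h|<R\}$. The argument just given shows that
$\Afrak_{\rho'}u$ is the integral~\eqref{eq:radial} over this annulus. By
Theorem~\ref{thm:B} for the weight $\rho-\rho'$, these truncated integrals
converge to $\Afrak_\rho u$ in $L^p$ as $\delta\to0$ and $R\to\infty$.
\end{remark}

\section{An application to fine properties}

A point $x$ is a \emph{Lebesgue point} of $u$ if $\int_{B_r(x)}|u-v|=o(r^n)$
for some $v\in V$. We use the Besicovitch differentiation
theorem~\cite[Theorem~2.22]{AFP} in the following form. If $\mu$ is a
vector-valued Radon measure, then for $|\mu|$-almost every $x$ the quotient
$\mu(B_s(x))/|\mu|(B_s(x))$ tends to a unit vector as $s\to0^+$.

\begin{thmx}[Density estimate]
Let $\Omega\subset\R^n$ be open, let $u\in L^1_\loc(\Omega;V)$, and suppose that
$\mu=\Acal u$ is a Radon measure. Then $|\mu|(B_r(x))=o(r^{n-1})$ as $r\to0^+$
at $|\mu|$-almost every Lebesgue point $x$ of $u$.
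\end{thmx}

\begin{proof}
Let $x$ be a Lebesgue point, with value $v$, at which the quotient above tends
to a unit vector $e$. For small $s$ we have
$e\cdot\mu(B_s(x))\ge\frac12|\mu|(B_s(x))$. By mollification, we may test
$\Acal(u-v)=\mu$ with the Lipschitz function $\eta(y)=(2r-|y-x|)_+$. For small
$r$ this gives
\begin{align*}
  \frac r2\,|\mu|(B_r(x))
  &\le\int_0^{2r}e\cdot\mu(B_s(x))\,ds=e\cdot\int\eta\,d\mu\\
  &=-e\cdot\int\Abb(\nabla\eta)[u-v]\,dy
  \le C\int_{B_{2r}(x)}|u-v|=o(r^n).\qedhere
\end{align*}
\end{proof}

\appendix
\section{On the class of integrands}\label{app}

Suppose that $f\in\Ebf(W)$ satisfies no bound $|f(w)|\le C|w|$. Choose $w_j$
with $|f(w_j)|>2^j|w_j|$, and disjoint sets $U_j$ of volume $1/|f(w_j)|$. Then
$a=\sum_jw_j1_{U_j}$ is integrable, but $f(a)$ is not. The bound is therefore
necessary for $f(\mu)$ to be finite for all $\mu\in\Mcal_b$.

If $f(0)\ne0$, then~\eqref{eq:global} holds trivially. Say $f(0)>0$. The
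negative part of $f$ is at most $C|w|$, and an integrable function is small
outside a set of finite measure. Hence both sides equal $+\infty$.

The following examples show that~\eqref{eq:global} can fail without our
hypotheses. In both, $n=1$, $V=W$ and $\Acal=d/dx$.

\begin{example}[Limits along rays do not suffice]
Let $W=\R^2$ and $\Acal T=(\delta_0,1_{(-1,1)}\Lscr^1)$. Take
$f(w)=|w_1|\beta(w_2)$, where $\beta\in C_c(\R)$, $\beta(0)=0$ and $\beta(1)=1$.
Then $|f(w)|\le C|w|$, and $f(tw)/t\to0$ for every $w$. With this limit as
$f^\infty$, the right side of~\eqref{eq:global} is zero. But if $\rho_\eps$ is
supported in $(-\frac12,\frac12)$, then
$\Afrak_{\rho_\eps}T=(Q_{\rho_\eps},1)$ on that interval, and its first
component vanishes elsewhere. The left side is therefore $1$.
\end{example}

\begin{example}[A condition at the origin is needed]
Let $W=\R$, $\Acal T=\delta_0$ and $f(w)=\sqrt{|w|}$. Then $f\in\Ebf(\R)$, and
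the right side of~\eqref{eq:global} is zero. For $0<\eps<1$, the weights
\[
  \rho_\eps=\frac{1-\eps}{2\eps}\,1_{\{|h|<\eps\}}
  +\frac{\eps^2}{2}\,1_{\{1/\eps<|h|<2/\eps\}}
\]
satisfy~\eqref{eq:eps}. On $(-1/\eps,1/\eps)$ we have
$\Afrak_{\rho_\eps}T=Q_{\rho_\eps}\ge\eps^2/4$. Hence
$\int f(\Afrak_{\rho_\eps}T)\,dx\ge1$ for every $\eps$.
\end{example}

\end{document}
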